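\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Piso}{\mathsf P_{\textup{iso}}}
\newcommand{\mcs}{\operatorname{mcs}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Tight Limitations of Algebraic Isomorphism Tests on Graphs without Large Common Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
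\maketitle

\begin{abstract}
Berkholz and Grohe showed that the polynomial calculus and the Positivstellensatz calculus need linear degree to refute the isomorphism of certain pairs of graphs. We determine how little such a hard pair can have in common. For all $n\ge4k$ we construct two $n$-vertex graphs whose largest common induced subgraph has only $k\cdot2^{O(\sqrt{r\log r})}$ vertices, where $r=\log(n/k)$, and whose isomorphism has no degree-$k$ refutation in the polynomial calculus over any field or in the Positivstellensatz calculus.

We also prove that this is optimal, up to the constant in the exponent, for all $k\ge n^{\Omega(1)}$. In this range, any two graphs that withstand degree-$k$ refutations in characteristic $0$ have a common induced subgraph with $k\cdot2^{\Omega(\sqrt{r\log r})}$ vertices when $r$ is large.
\end{abstract}

\section{Introduction}

Graph isomorphism can be decided in quasipolynomial time by group-theoretic methods \cite{Bab16}. Generic algebraic methods do much worse. They write the isomorphisms between two graphs as the solutions of a polynomial system and search for a refutation of bounded degree. Building on the construction of Cai, F\"urer and Immerman \cite{CFI92}, Berkholz and Grohe \cite[Theorem~6.2]{BG15} found non-isomorphic graphs for which the degree must be linear in the number of vertices. Their bound holds for the polynomial calculus over fields of characteristic $\ne2$ and for the Positivstellensatz calculus. They later extended it to all fields simultaneously and to linear equations over the integers \cite{BG17}. Linear bounds for the Lasserre hierarchy had been proved in \cite{CSS14,OWWZ14}.

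A linear degree cannot be improved by more than a constant factor, but the hard graphs of \cite{BG15} are only just non-isomorphic: deleting a bounded number of vertices from each makes them isomorphic. One may therefore hope that low degree suffices for graphs that are very different. For differences measured in edges, O'Donnell, Wright, Wu and Zhou \cite{OWWZ14} showed that sums of squares need linear degree even if every bijection violates a $10^{-14}$ fraction of the edges. The edit distance of graphs that the Weisfeiler-Lehman algorithm does not distinguish is studied in \cite{DGNN26,Edit26}.

We consider the largest number of vertices that can be mapped without any error. Let $\mcs(G,H)$ be the order of a largest common induced subgraph of $G$ and $H$. If $\mcs(G,H)<k$, there is a trivial refutation of degree $k$, which tries all images of $k$ fixed vertices. The question is how much better the algebraic proof systems can do than this brute-force argument.

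Our main lower bound says that they do hardly better, for any value of $k$. We construct uncoloured $n$-vertex graphs with
\begin{equation}\label{eq:intro}
\mcs(G,H)\le k\cdot2^{O(\sqrt{r\log r})},\qquad r=\log(n/k),
\end{equation}
that have no degree-$k$ refutation in the polynomial calculus over any field or in the Positivstellensatz calculus, and whose degree-$k$ linearisation is solvable over the integers (see Theorem~\ref{thm:main}). With $k=\delta n$ for a small constant $\delta$ we recover the linear bounds of \cite{BG15,BG17}, now for graphs that share only a $\delta^{1-o(1)}$ fraction of their vertices. With $k=n^{0.01}$ we obtain graphs that need degree $n^{0.01}$ although they have no common induced subgraph with $n^{0.01+o(1)}$ vertices.

The factor $2^{O(\sqrt{r\log r})}$ in \eqref{eq:intro} is necessary. For $k\ge n^\epsilon$ and large $r$, we prove that every pair of graphs without a degree-$k$ refutation in characteristic $0$ satisfies $\mcs(G,H)\ge k\cdot2^{\Omega(\sqrt{r\log r})}$ (see Theorem~\ref{thm:converse}). Thus the trade-off between the degree and the size of a common subgraph is determined up to the constant in the exponent, for all polynomial degrees up to and including linear ones.

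Our construction starts from random constraints given by a code of large dual distance, as in Tulsiani's Lasserre lower bounds \cite{Tul09}. His integrality gap for independent sets has a loss of the same shape as \eqref{eq:intro}. Satisfying assignments of constraints serve as vertices, as in \cite{FGLSS96,AMRSSV19}, and we combine the primes $2$ and $3$ as in \cite{BG17}. The or-construction of \cite{BG17} creates large common subgraphs, so we superimpose the two systems on the same vertices, and we choose the adjacencies at random. The degree bound itself uses the Fourier argument of \cite{BGIP01,Gri01,Sch08}. Most of the new work is in the converse. It individualises vertices until a potential function stabilises, and then rounds a winning strategy in the bijective pebble game, one irreducible character at a time.

\section{Algebraic Proof Systems and Graph Isomorphism}

Graphs are finite, simple and uncoloured unless we say otherwise. Logarithms have base $2$. A \emph{local isomorphism} from $G$ to $H$ is an isomorphism between induced subgraphs, viewed as a subset of $V(G)\times V(H)$. So $\mcs(G,H)$ is the largest size of a local isomorphism.

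\subsection{Equations and Refutations}

We use the system $\Piso(G,H)$ of \cite{BG15}. It has a variable $x_{vw}$ for each $v\in V(G)$ and $w\in V(H)$, and consists of the polynomials
\[
\sum_{w}x_{vw}-1\quad(v\in V(G)),\qquad\sum_{v}x_{vw}-1\quad(w\in V(H)),
\]
and $x_{vw}x_{v'w'}$ whenever $\{(v,w),(v',w')\}$ is not a local isomorphism.

A \emph{polynomial calculus} (PC) derivation \cite{CEI96} over a field $\FF$ starts from these polynomials and from $x^2-x$ for all variables $x$. It may form linear combinations of earlier lines and multiply an earlier line by a variable. Its \emph{degree} is the largest degree of a line. A PC \emph{refutation} derives $1$. A \emph{Positivstellensatz calculus} refutation \cite{GV01} is a PC derivation over $\mathbb R$ of a polynomial $1+\sum_ih_i^2$.

The \emph{degree-$k$ linearisation} consists of all products of degree at most $k$ of a polynomial in $\Piso(G,H)$ with a monomial. In these products, every non-constant monomial is replaced by an unknown that depends only on the set of its variables.

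\subsection{The Bijective Pebble Game}

A position of the \emph{bijective $k$-pebble game} \cite{Hel96} on two $n$-vertex graphs $I,I'$ is a set of at most $k$ pairs from $V(I)\times V(I')$. In each round, Spoiler keeps fewer than $k$ of the pairs, Duplicator names a bijection $f\colon V(I)\to V(I')$, and Spoiler adds a pair $(v,f(v))$. Spoiler wins as soon as the position is not a local isomorphism. We call a position \emph{winning} if Duplicator can play forever from it. The following properties are standard.
\begin{itemize}
\item[(W1)] Winning positions are local isomorphisms. Identity maps of size at most $k$ are winning, and so are restrictions, inverses and compositions of winning positions.
\item[(W2)] If $\pi$ is winning and $|\pi|<k$, there is a bijection $f$ such that $\pi\cup\{(v,f(v))\}$ is winning for all $v$.
\end{itemize}

\begin{lemma}[{\cite[Lemma~4.2]{BG15}}]\label{lem:game}
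If the empty position of the bijective $k$-pebble game on $G,H$ is not winning, then $\Piso(G,H)$ has a degree-$k$ PC refutation over every field of characteristic $0$.
\end{lemma}

\section{From Group CSPs to Graphs with Little in Common}\label{sec:graphs}

Fix positive integers $n\ge4k$ and let
\[
r=\log(n/k),\qquad a=\lceil r\rceil+4,\qquad d=\big\lceil\sqrt{a/\log a}\,\big\rceil,\qquad N=8ak\cdot2^{\lceil4a/d\rceil}.
\]
Note that $a\ge6$ and $d\ge2$. The \emph{weight} $\wt(\xi)$ of a vector is its number of nonzero entries.

\subsection{A Random Group CSP}

For $p\in\{2,3\}$ there is a subspace $\Delta_p\le\FF_p^a$ of size at most $(ap)^d$ such that all nonzero vectors in $\Delta_p^\perp$ have weight greater than $d$. Indeed, let $t$ be minimal with $p^t>(ap)^{d-1}$. We can greedily choose $a$ columns in $\FF_p^t$, any $d$ of which are independent, and take the row space.

We identify $\ZZ_6$ with $\FF_2\times\FF_3$, regard both factors as subgroups, and let
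\[
\Delta=\Delta_2\times\Delta_3\le\ZZ_6^a,\qquad q=|\Delta|\le(6a^2)^d,\qquad s=21qa^2N.
\]
By the choice of $d$,
\begin{equation}\label{eq:s}
s\le k\cdot2^{O(\sqrt{r\log r})}.
\end{equation}
In this section we assume $s<n$. Then $q\le2^r$, and $m=\lfloor n/(2q)\rfloor$ is positive.

The variables of our CSP form the set $\CX=[a]\times[N]$. There are $m$ constraints. The $i$th has a \emph{scope} $y_i\in[N]^a$ and involves the variables $(h,y_{ih})$ for $h\in[a]$. For an assignment $z$ to $\CX$, let $z[i]=(z_{h,y_{ih}})_{h\in[a]}$. For $\alpha=(\alpha_1,\dots,\alpha_m)\in(\Delta_p^\perp)^m$, let $|\alpha|$ be the number of nonzero $\alpha_i$, and define $\partial\alpha\in\FF_p^\CX$ by $\langle\partial\alpha,z\rangle=\sum_i\langle\alpha_i,z[i]\rangle$.

\begin{lemma}\label{lem:csp}
There are scopes $y_1,\dots,y_m$ and vectors $b^{(p)}\in(\FF_p^a)^m$ such that for both $p\in\{2,3\}$:
\begin{enumerate}
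\item $\wt(\partial\alpha)\ge|\alpha|$ for all $\alpha\in(\Delta_p^\perp)^m$ with $|\alpha|\le8ak$;
\item every $z\in\FF_p^\CX$ satisfies $z[i]\in b^{(p)}_i+\Delta_p$ for fewer than $aN$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose everything uniformly and independently, and let $L=8ak$. Reveal the entries of $j\le L$ given scopes one at a time. Call an entry a \emph{repeat} if its variable has occurred before. This has conditional probability at most $j/N$. So the probability that some $j$ scopes have at least $dj/2$ repeats is at most
\[
\Big(\frac{em}{j}\,2^a\Big(\frac jN\Big)^{d/2}\Big)^j\le\Big(\frac{em}{L}\,2^a\Big(\frac LN\Big)^{d/2}\Big)^j\le\big(2^{r-4}\,2^a\,2^{-2a}\big)^j\le2^{-8j}.
\]
Suppose that this happens for no $j\le L$, and let $1\le|\alpha|=j\le L$. The vectors $\alpha_i$ have at least $(d+1)j$ nonzero entries in total. Fewer than $dj$ entries of the $j$ scopes share their variable with another one. The remaining nonzero entries survive in $\partial\alpha$, which proves (1).

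For fixed scopes and fixed $z$, the $m$ events in (2) are independent and have probability at most $q2^{-a}$. Since $mq\le n/2$ and $aN\ge k$, (2) fails for a given $p$ with probability at most
\[
3^{aN}\Big(\frac{emq2^{-a}}{aN}\Big)^{aN}\le\Big(\frac{3e}{32}\Big)^{aN}<\frac1{10}.\qedhere
\]
\end{proof}

\subsection{The Graphs}

Fix the objects of Lemma~\ref{lem:csp}. For $i<j$, let $S_{ij}=\{h\mid y_{ih}=y_{jh}\}$, and let $M_{ij}\colon\ZZ_6^{S_{ij}}\to\{0,1\}$ be a function to be chosen below. If $S_{ij}$ is empty, $M_{ij}$ is a single bit. For $b\in(\ZZ_6^a)^m$ we define a graph $G_b$ as follows.
\begin{itemize}
\item Its vertices are the pairs $(i,u)$ with $i\in[m]$ and $u\in b_i+\Delta$. We call $i$ the \emph{index} of $(i,u)$.
\item For $i<j$, the vertices $(i,u)$ and $(j,v)$ are adjacent if $M_{ij}\big((u-v)|_{S_{ij}}\big)=1$. Vertices with the same index are not adjacent.
\end{itemize}
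Let
\[
G=G_0\uplus G_{b^{(2)}+b^{(3)}},\qquad H=G_{b^{(2)}}\uplus G_{b^{(3)}},
\]
each padded to $n$ vertices with fewer than $2q$ isolated vertices.

\begin{lemma}\label{lem:sound}
The functions $M_{ij}$ can be chosen so that $\mcs(G,H)\le s$.
\end{lemma}

\begin{proof}
Choose all values of all $M_{ij}$ uniformly and independently. Let $G_b$ be one of the two parts of $G$, and $G_{b'}$ one of the two parts of $H$. Then $b'-b=\pm b^{(p)}$ for some $p$. We show that $\mcs(G_b,G_{b'})\le5qa^2N$ with probability greater than $3/4$. Summing over the four pairs of parts and adding $4q$ for the padding then proves the lemma.

We first bound the number of pairs in a local isomorphism that change the index. Let $t=\lceil4\log n\rceil+5\le5ak$. Among $4qt$ such pairs we can greedily find $t$ pairs whose $2t$ indices are all distinct. A fixed set of $t$ pairs of this kind is a local isomorphism with probability $2^{-\binom t2}$, because its conditions compare disjoint pairs of random bits. There are at most $n^{2t}$ such sets. So, except with probability $2^{-2t}$, fewer than $4qt\le qa^2N$ pairs change the index.

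Now let $\ell=4a^2N$. Among $q\ell$ pairs that keep the index there are $\ell$ pairs $(i,u_i)\mapsto(i,u_i+\delta_i)$ with distinct indices. Here $\delta_i\in\pm b_i^{(p)}+\Delta$. Say that $i$ and $j$ are in \emph{conflict} if $\delta_i$ and $\delta_j$ differ on $S_{ij}$. For a set of indices without conflicts there is a $z\in\ZZ_6^\CX$ with $z[i]=\delta_i$ for all $i$ in the set. By Lemma~\ref{lem:csp}(2), applied to the $\FF_p$-component of $\pm z$, the set has fewer than $aN$ elements. Tur\'an's theorem therefore gives at least $\ell(4a-1)/2\ge(2r+7)\ell$ conflicts.

In a local isomorphism, each conflict $i,j$ forces two different values of $M_{ij}$ to be equal. These events are independent and have probability $1/2$. The number of choices for the $\ell$ pairs is at most $(em/\ell)^\ell q^{2\ell}\le2^{(2r+1)\ell}$. So, except with probability $2^{-6\ell}$, fewer than $4qa^2N$ pairs keep the index.
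\end{proof}

\section{Lower Bounds}

We keep the notation of Section~\ref{sec:graphs}. Let $p\in\{2,3\}$, and let $\FF$ be a field with a primitive $p$th root of unity $\omega$. Every function $f\colon\FF_p^\CX\to\FF$ has a unique expansion $f=\sum_\xi f_\xi\chi_\xi$, where $\chi_\xi(z)=\omega^{\langle\xi,z\rangle}$. The \emph{order} of $f$ is the largest weight of a $\xi$ with $f_\xi\ne0$. Let $D=ak$ and
\[
\Lambda=\{\partial\alpha\mid|\alpha|\le4D,\ \wt(\partial\alpha)\le4D\},\qquad\theta(\partial\alpha)=\sum_i\langle\alpha_i,b_i^{(p)}\rangle.
\]
Apply Lemma~\ref{lem:csp}(1) to $\alpha\pm\alpha'$. It shows that $\theta$ is well defined on $\Lambda$. It also shows that if $\xi,\eta\in\Lambda$ and $\wt(\xi\pm\eta)\le4D$, then $\xi\pm\eta\in\Lambda$ and $\theta(\xi\pm\eta)=\theta(\xi)\pm\theta(\eta)$. Hence we obtain an equivalence relation on the vectors of weight at most $2D$ by letting $\xi\sim\eta$ if $\xi-\eta\in\Lambda$.

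Define a linear functional by $E(\chi_\xi)=\omega^{\theta(\xi)}$ for $\xi\in\Lambda$, and $E(\chi_\xi)=0$ otherwise. A function $f$ of order at most $2D$ is \emph{null} if
\[
E(f\chi_{-\beta})=\sum_{\xi\sim\beta}f_\xi\,\omega^{\theta(\xi-\beta)}=0\qquad\text{whenever }\wt(\beta)\le2D.
\]
The null functions form a vector space on which $E$ vanishes, while $E(1)=1$.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item If $f$ and $h$ have order at most $D$ and $f$ is null, then $hf$ is null.
\item If $f_i$ is the indicator function of $z[i]\in b_i^{(p)}+\Delta_p$, then $f_i-1$ is null.
\item If $\FF=\mathbb C$ and $f$ has order at most $D$, then $E(f\bar f)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $h=\chi_\eta$. Fix $\beta$. If no $\xi$ in the support of $f$ satisfies $\xi+\eta\sim\beta$, then $E(hf\chi_{-\beta})=0$. Otherwise let $\xi_0$ be one that does. For $\xi$ in the support, $\xi+\eta\sim\beta$ is then equivalent to $\xi\sim\xi_0$. So $E(hf\chi_{-\beta})=\omega^{\theta(\xi_0+\eta-\beta)}E(f\chi_{-\xi_0})=0$.

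For (2), note that $f_i$ is the average of $\omega^{-\theta(\xi)}\chi_\xi$ over the vectors $\xi=\partial\alpha$ with $\alpha_j=0$ for all $j\ne i$. Each of these satisfies $\xi\sim0$, so $\omega^{-\theta(\xi)}\chi_\xi-1$ is null.

For (3), we have $E(f\bar f)=\sum_\beta\big|\sum_{\xi\sim\beta}f_\xi\omega^{\theta(\xi-\beta)}\big|^2$, where $\beta$ runs through representatives of the $\sim$-classes.
\end{proof}

We can now prove the main lower bound.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for all positive integers $n\ge4k$ there are $n$-vertex graphs $G,H$ with the following properties, where $r=\log(n/k)$.
\begin{enumerate}
\item $\mcs(G,H)\le k\cdot2^{c\sqrt{r\log r}}$.
\item $\Piso(G,H)$ has no degree-$k$ polynomial calculus refutation over any field.
\item $\Piso(G,H)$ has no degree-$k$ Positivstellensatz calculus refutation.
\item The degree-$k$ linearisation of $\Piso(G,H)$ has a solution over $\ZZ$.
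\end{enumerate}
\end{theorem}

\begin{proof}
If $s\ge n$, then by \eqref{eq:s} we can take $G=H$. Otherwise we take the graphs of Lemma~\ref{lem:sound}, which satisfy (1).

Given a field, write $\{2,3\}=\{p,p'\}$ with $p$ different from its characteristic, and extend the field so that it contains $\omega$. For $z\in\FF_p^\CX$ we define a partial map $\pi_z$ from $G$ to $H$. It contains a fixed bijection between the padding vertices. For each $i$ with $z[i]\in b_i^{(p)}+\Delta_p$, it maps
\begin{align*}
(i,u)\in V(G_0)&\quad\text{to}\quad(i,u+z[i])\in V(G_{b^{(p)}}),\\
(i,u)\in V(G_{b^{(2)}+b^{(3)}})&\quad\text{to}\quad(i,u-z[i])\in V(G_{b^{(p')}}).
\end{align*}
Since $z[i]$ and $z[j]$ agree on $S_{ij}$, the map $\pi_z$ is a local isomorphism.

Substitute for $x_{vw}$ the indicator function of $(v,w)\in\pi_z$. It depends on at most $a$ coordinates of $z$, so polynomials of degree at most $k$ become functions of order at most $D$. The quadratic axioms become $0$. The linear axiom of a vertex with index $i$ becomes $f_i-1$, and that of a padding vertex becomes $0$. By Lemma~\ref{lem:null}(1) and (2), every line of a degree-$k$ derivation becomes a null function. As $1$ is not null, (2) follows.

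Now work over $\mathbb C$. If a real polynomial $1+\sum_ih_i^2$ has degree at most $k$, then so does each $h_i$, because leading forms of squares cannot cancel. By Lemma~\ref{lem:null}(3), $E$ is at least $1$ on the image of this polynomial. So the image is not null, and (3) follows.

For (4), give each monomial the value of $E$ on its image. This solves the linearisation. The values lie in $\ZZ[1/p,\omega]$. They are real, because $\Lambda=-\Lambda$ and $\theta(-\xi)=-\theta(\xi)$, so they lie in $\ZZ[1/p]$. Let $E_2,E_3$ be the solutions for $p=2,3$. Choose $t$ so that $2^tE_2$ and $3^tE_3$ are integral, and integers with $c_22^t+c_33^t=1$. As in \cite{BG17}, the combination $c_22^tE_2+c_33^tE_3$ is an integral solution.
\end{proof}

\begin{remark}
If vertex colours are allowed, as in \cite{BG15}, the graphs can be made sparse. Colour each vertex by its index, and set $M_{ij}=0$ whenever $S_{ij}=\emptyset$. Local isomorphisms now preserve indices, and the rest of the proof is unchanged. By Markov's inequality we may assume in Lemma~\ref{lem:csp} that at most $m^2a/N$ sets $S_{ij}$ are nonempty. The graphs then have $O(n^2/k)$ edges, which is $O(n)$ for linear $k$.
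\end{remark}

\section{The Lower Bounds Are Optimal}

Fix $0<\epsilon\le1$. Let $G,H$ be $n$-vertex graphs such that the empty position of the bijective $k$-pebble game is winning, where $k\ge n^\epsilon$. Until Theorem~\ref{thm:converse} we assume that $r=\log(n/k)$ is sufficiently large in terms of $\epsilon$. Let
\begin{gather*}
g=\frac{\log r}{2000},\qquad\lambda=\Big\lfloor\sqrt{\epsilon gr/20000}\Big\rfloor,\qquad K=2^\lambda,\qquad Q=K^{10},\\
\sigma=140\lambda/g,\qquad\tau=2^{404g},\qquad\gamma=8r/k,\qquad J=\lfloor\lambda/g\rfloor.
\end{gather*}
Our goal is to show that $\mcs(G,H)>kK$.

We have $k\ge2^{\epsilon r}$. We freely use that $g\ge1$, that $2\le J\le K/2$, that fixed powers of $r$ are smaller than $K$, and that fixed powers of $K$ are smaller than $2^{\epsilon r/8}$. Moreover,
\begin{equation}\label{eq:par}
2\tau\le\sigma,\qquad\tau\log Q\le r/8,\qquad Q^\sigma\le2^{r/10},\qquad K^{91J}\le1/\gamma.
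\end{equation}
The first two inequalities hold because $\tau=r^{0.202}$, and the last two because $\lambda^2/g\le\epsilon r/20000$.

\subsection{Classes and Weights}

Let $X\subseteq V(G)$ with $|X|\le k/2$. Two vertices $u,v$ of $G$ are in the same \emph{$X$-class} if $\id_X\cup\{(u,v)\}$ is winning in the game on $G,G$. A class is \emph{small} if it has at most $Q$ vertices, and \emph{large} otherwise.

For a union $U$ of classes with $|U|\le k/2$, let $\Gamma_U$ be the set of permutations $h$ of $U$ such that $\id_X\cup h$ is winning. By (W1) and (W2), $\Gamma_U$ is a group whose orbits are the classes in $U$, and restriction to a smaller union of classes is a surjective homomorphism.

Let $D=8K^6n/k$. For a vertex $v$ in the $X$-class $C$, define
\[
w_X(v)=\min(|C|,Q)^{-\sigma}\cdot\min(|C|,D)^{-1/2}\cdot
\begin{cases}|\Gamma_C|^{-1/Q^2}&\text{if $C$ is small},\\1/2&\text{if $C$ is large}.\end{cases}
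\]
The last factor is at least $1/2$, since $Q!\le2^{Q^2}$. By \eqref{eq:par} we have $2^{-3r/4}\le w_X(v)\le1$. When $X$ grows, the classes are refined, and the group of a new class inside a small class $C$ is induced by a subgroup of $\Gamma_C$. So none of the three factors decreases. Let $\Psi(X)=\sum_vw_X(v)$.

The first part of the next lemma is Zemlyachenko's valence reduction \cite{ZKT85}.

\begin{lemma}\label{lem:stable}
There is a set $X$ with $|X|\le k/4$ such that, for $\mu(v)=w_X(v)/\Psi(X)$:
\begin{enumerate}
\item in every $X$-class, every vertex $u$ has at most $8n/k$ neighbours or at most $8n/k$ non-neighbours other than $u$;
\item for every $Y\subseteq V(G)$ with $|Y|\le1/\gamma$,
\begin{equation}\label{eq:stable}
\sum_v\mu(v)\Big(\frac{w_{X\cup Y}(v)}{w_X(v)}-1\Big)\le2\gamma|Y|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the empty set, and add vertices $u$ that violate (1) as long as there are any. Each step decreases $\sum_C\max(|C|-8n/k,0)$ by at least $8n/k$. So we reach a set $X_0$ with $|X_0|\le k/8$ that satisfies (1), and all its supersets satisfy (1) as well.

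Among the sets $X\supseteq X_0$ with $|X|\le k/2$, choose one that maximises $\ln\Psi(X)-\gamma|X|$. As $\ln\Psi$ varies by less than $r$, we have $|X\setminus X_0|\le r/\gamma=k/8$. If $|Y|\le1/\gamma$, then $|X\cup Y|\le k/2$, and so $\Psi(X\cup Y)/\Psi(X)\le e^{\gamma|Y|}\le1+2\gamma|Y|$.
\end{proof}

From now on $X$ is fixed, and classes and groups refer to $X$. All terms in \eqref{eq:stable} are nonnegative. The probability measure $\mu$ is constant on classes, and
\begin{equation}\label{eq:atom}
\mu(v)\le2^{3r/4}/n=2^{-r/4}/k.
\end{equation}
Fix a winning position $\pi$ from $G$ to $H$ with domain $X$. For a class $C$, let $C^H$ be the set of all $w$ such that $\pi\cup\{(v,w)\}$ is winning for some, and hence all, $v\in C$. By (W1) and (W2), the sets $C^H$ partition $V(H)$, and $|C^H|=|C|$. We copy $\mu$ from $C$ to $C^H$.

\subsection{Large Classes}

\begin{lemma}\label{lem:large}
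If the large classes have measure at least $1/2$, then $\mcs(G,H)>kK$.
\end{lemma}

\begin{proof}
Let $C',C$ be classes, possibly equal. By (W2), each vertex of $C'$ has as many neighbours in $C$ as each vertex of $C'^H$ has in $C^H$. If more than half of the pairs of distinct vertices between $C'$ and $C$ are adjacent, we complement the edges between them, and likewise in $H$. Call the resulting graphs $G^*$ and $H^*$. A partial map that sends each $C$ into $C^H$ is a local isomorphism from $G$ to $H$ if and only if it is one from $G^*$ to $H^*$. In these graphs, each vertex of $C'$ or $C'^H$ has the same number
\[
e(C',C)\le\min(|C|/2,\,8n/k)
\]
of neighbours in $C$ or $C^H$, respectively.

For large $C$, call $(C',C)$ \emph{thick} if $e(C',C)>K^{-6}\min(|C|,D)$, and \emph{thin} otherwise. A thick pair has $|C|<D$, because $8n/k=K^{-6}D$. Adding a vertex $u\in C'$ to $X$ multiplies the weight of its $G^*$-neighbours in $C$ by at least $(\min(|C|,D)/e(C',C))^{1/2}$. This factor is at least $K^3$ for thin pairs and at least $\sqrt2$ for thick pairs. So \eqref{eq:stable} with $Y=\{u\}$ gives two bounds:
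\begin{itemize}
\item the neighbours of $u$ in large classes $C$ with $(C',C)$ thin have measure at most $4\gamma K^{-3}$;
\item the large classes $C$ with $(C',C)$ thick have total measure at most $5\gamma K^6$.
\end{itemize}
The same bounds hold in $H^*$.

We build a local isomorphism in batches of $K^9$ pairs. Each batch lies in $C'\times C'^H$ for a single large class $C'$. It \emph{blocks} its own vertices, their neighbours in $G^*$ and $H^*$ along thin pairs, and all of $C\cup C^H$ for thick pairs $(C',C)$. By the two bounds and \eqref{eq:atom}, a batch blocks measure at most $10\gamma K^6$ in each graph.

Suppose that at most $1/(160\gamma K^6)$ batches have been chosen. The blocked measure in the two graphs together is then at most $1/8$. So for some large class $C$, at most $|C|/4$ vertices of $C\cup C^H$ are blocked. Starting from $\pi$, apply (W2) $K^9$ times. Each bijection $f$ maps $C$ onto $C^H$. As $3|C|/4>K^9$, we can always add a new pair $(v,f(v))$ with $v\in C$ and with neither vertex blocked. These pairs form the next batch.

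Each batch is a local isomorphism. Different batches are disjoint, and there are no edges between them in $G^*$ or $H^*$. So their union is a local isomorphism, of size at least $K^3/(160\gamma)>kK$.
\end{proof}

\subsection{Small Classes and Their Links}

In the rest of this section, all classes are small. We describe how they interact in terms of characters. The aim is Lemma~\ref{lem:few}, which says that a typical class depends on few values that it shares with many other classes.

Consider the nontrivial irreducible characters of $\Gamma_C$ that occur in the permutation module $\mathbb C^C$. We identify such a character of $\Gamma_C$ with one of $\Gamma_{C'}$ if both inflate to the same character of $\Gamma_{C\cup C'}$. Passing to the union of three classes shows that this is an equivalence relation. We call its equivalence classes \emph{links}, and write $L(C)$ for the set of links of $C$. For each link $x$, fix a class $O_x$ with $x\in L(O_x)$, the \emph{owner} of $x$. If $U$ contains a class with link $x$, then $x$ is a character of $\Gamma_U$, and the quotient $\Gamma_x=\Gamma_U/\ker x$ does not depend on $U$.

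For $S\subseteq L(C)$, the \emph{rank} $\rk_C(S)$ is the logarithm of the number of orbits of $\bigcap_{x\in S}\ker x$ on $C$. The functions in the isotypic components of the links in $S$ are constant on these orbits. This has two consequences. First,
\begin{equation}\label{eq:count}
|S|<2^{\rk_C(S)}\le Q,
\end{equation}
so nonempty sets have rank at least $1$. Second, $\Gamma_x$ acts faithfully on the orbits of $\ker x$.

Suppose that $|Y|\le k/4$ and that for each $x\in S$ the set $Y$ contains a class with link $x$. Every $h\in\Gamma_C$ with $\id_{X\cup Y}\cup h$ winning then lies in $\bigcap_{x\in S}\ker x$. The orbits of this normal subgroup have equal size, so
\begin{equation}\label{eq:gain}
w_{X\cup Y}(v)\ge2^{\sigma\rk_C(S)}\,w_X(v)\qquad\text{for all }v\in C.
\end{equation}

A set $Z$ of at most $J$ links is \emph{independent} if $\Gamma_U\to\prod_{x\in Z}\Gamma_x$ is surjective. Here $U$ is any union of classes that contains a class for each link in $Z$; the choice does not matter. A \emph{circuit} is a minimal set of at most $J$ links that is not independent. It has at least two elements.

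A link is \emph{heavy} if the classes that have it have total measure at least $K^{-30}/k$. Let $L^*(C)$ be the set of heavy links of $C$. By \eqref{eq:count}, there are at most $kK^{40}$ heavy links.

We discard two kinds of classes. For the first, choose each heavy link independently with probability $K^{-80}$, and let $Y$ be the union of the owners of the chosen links. Then $\Ex|Y|\le kK^{-30}$. A class $C$ is \emph{fragile} if, with probability at least $1/4$, we have $|Y|\le4kK^{-30}$ and $\id_{X\cup Y}\cup h$ fails to be winning for some $h\in\Gamma_C$.

In that event, the groups of the new classes inside $C$ are induced by a proper subgroup of $\Gamma_C$. So the weights in $C$ grow by a factor of at least $2^{1/Q^2}\ge1+K^{-20}/2$. Averaging \eqref{eq:stable} over the outcomes with $|Y|\le4kK^{-30}$ shows that the fragile classes have measure at most
\[
8K^{20}\cdot8\gamma kK^{-30}=512rK^{-10}\le1/20.
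\]
Let $\CZ$ be the set of circuits that are contained in $L^*(C)$ for some class $C$ that is not fragile. The next proof uses the notion of a spread family, as in \cite{ALWZ21}.

\begin{lemma}\label{lem:circuits}
Every link lies in at most $K^{81(j-1)}$ circuits of size $j$ from $\CZ$.
\end{lemma}

\begin{proof}
Let $\kappa=K^{81}$, and let $\nu(T)$ be the number of circuits of size $j$ in $\CZ$ that contain $T$. Suppose that $\nu(\{x\})>\kappa^{j-1}$. Choose a maximal set $T\ni x$ with $\nu(T)>\kappa^{j-|T|}$. Then $|T|<j$. Let $\mathcal A$ be the family of the sets $Z\setminus T$ for the circuits $Z$ counted by $\nu(T)$. By maximality, every set $S$ is contained in at most a $\kappa^{-|S|}$ fraction of the members of $\mathcal A$.

In the random experiment above, let $W$ be the average over $A\in\mathcal A$ of $K^{80|A|}$ times the indicator that all links in $A$ are chosen. Then $\Ex W=1$, and
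\[
\Ex W^2=\frac1{|\mathcal A|^2}\sum_{A,A'}K^{80|A\cap A'|}\le\max_A\sum_{S\subseteq A}K^{80|S|}\kappa^{-|S|}\le(1+1/K)^j\le2.
\]
Hence $W>0$ with probability at least $1/2$. By Markov's inequality, with probability at least $1/4$ we have $|Y|\le4kK^{-30}$ and all links of some $Z\setminus T\in\mathcal A$ are chosen.

Since $\nu(T)>0$, some class $C$ that is not fragile has $T\subseteq L(C)$. The sets $T$ and $Z\setminus T$ are independent, but $Z$ is not. Hence the group elements that are trivial in $\Gamma_y$ for all $y\in Z\setminus T$ induce a proper subgroup of $\prod_{y\in T}\Gamma_y$. On the other hand, $\Gamma_C$ induces the whole product. So in the event above, $\id_{X\cup Y}\cup h$ is not winning for some $h\in\Gamma_C$. This makes $C$ fragile, a contradiction.
\end{proof}

For a heavy link $x$ and $1\le j\le J$, let $B_j(x)$ be the union of $\{x\}$ with all circuits in $\CZ$ that contain $x$ and have size at most $j$. By Lemma~\ref{lem:circuits}, $|B_j(x)|\le K^{81j}$. A class $C$ is \emph{crowded} if $\rk_C(B_j(x)\cap L(C))>gj$ for some such $x$ and $j$.

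The owners of the links in $B_j(x)$ have at most $K^{91j}\le1/\gamma$ vertices in total, and $2^{\sigma gj}=K^{140j}$. By \eqref{eq:stable} and \eqref{eq:gain}, the classes that are crowded because of a given pair $x,j$ have measure at most $4\gamma K^{-49j}$. Summing over $x$ and $j$, the crowded classes have measure at most $32rK^{40}\sum_{j\ge1}K^{-49j}\le1/20$.

A class is \emph{good} if it is neither fragile nor crowded. The proof of the next lemma adapts the lower bound of Alon, Babai and Itai \cite{ABI86} for sample spaces with limited independence to a situation where dependencies exist but are confined to sets of small rank.

\begin{lemma}\label{lem:few}
If $C$ is good and $S\subseteq L^*(C)$, then $\prod_{x\in S}|\Gamma_x|\le2^{\tau\rk_C(S)}$.
\end{lemma}

\begin{proof}
Let $A=2^{400g}$. We first claim that $|S|\le A\rk_C(S)$ if $S$ contains no circuit of size $2$. Take a counterexample $S$ of minimal rank $\rho$, and let $u=|S|$. From $A\le A\rho<u<2^\rho$ we get $\rho>400g$. Let $\ell=\lceil\rho/(400g)\rceil$. Then
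\[
\ell\le\frac{\rho}{200g},\qquad2\ell\le J,\qquad u>200gA\ell.
\]
For $x\in S$ and $j\le2\ell$, the set $B_j(x)\cap S$ has rank at most $gj<\rho$. By minimality it has at most $Agj$ elements.

Call an $\ell$-element set $T\subseteq S$ \emph{sparse} if $|T\cap B_j(x)|<j/2$ for all $x\in T$ and $3\le j\le2\ell$. The union of two sparse sets is independent. Otherwise it would contain a circuit $Z\in\CZ$ of some size $j\ge3$. One of the two sets, say $T$, would contain at least $j/2$ elements of $Z$, and $Z\subseteq B_j(x)$ for any $x\in Z\cap T$.

For each $x\in S$, choose a nonzero function $f_x$ in the isotypic component of $x$ in $\mathbb C^C$. Let $v\in C$, and let $h\in\Gamma_C$ be uniformly random. Then $f_x(hv)$ has mean $0$, is not identically $0$, and depends only on the image of $h$ in $\Gamma_x$. For the links $x$ in an independent set, these random variables are independent. It follows that the products $\prod_{x\in T}f_x$, for sparse $T$, are nonzero and pairwise orthogonal. They are all constant on the $2^\rho$ orbits of $\bigcap_{x\in S}\ker x$. So there are at most $2^\rho$ sparse sets.

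We now show that there are more. Let $T_0$ be a uniformly random subset of $S$ of size $2\ell$. For $3\le j\le2\ell$ let $i=\lceil j/2\rceil-1$, so that $j\le4i$. Given $x\in T_0$, the probability that $|T_0\cap B_j(x)|\ge j/2$ is at most
\[
\Big(\frac{eAgj}{i}\cdot\frac{2\ell}{u}\Big)^i\le\Big(\frac{8e}{200}\Big)^i\le9^{-i}.
\]
The sum over $j$ is at most $1/4$. So with probability at least $1/2$, at most $\ell$ elements $x\in T_0$ have such a $j$, and then $T_0$ contains a sparse set. The number of sparse sets is therefore at least
\[
\frac12\binom u{2\ell}\Big/\binom{u-\ell}{\ell}=\frac12\binom u\ell\Big/\binom{2\ell}\ell\ge\frac12\Big(\frac u{4\ell}\Big)^\ell>A^\ell\ge2^\rho.
\]
This contradiction proves the claim.

Now let $S\subseteq L^*(C)$ be arbitrary. As $C$ is not crowded, \eqref{eq:count} gives $|B_2(x)\cap S|<2^{2g}$ for all $x\in S$. So $S$ has a subset of size at least $2^{-2g}|S|$ without circuits of size $2$, and the claim gives $|S|\le2^{402g}\rk_C(S)$. Finally, $\rk_C(\{x\})\le g$ for each $x\in S$, because $B_1(x)=\{x\}$. Thus $\Gamma_x$ acts faithfully on at most $2^g$ points, and $\log|\Gamma_x|\le g2^g\le2^{2g}$.
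\end{proof}

\subsection{Rounding}

For a union $U$ of classes with $|U|\le k/2$, let $\Omega_U$ be the set of maps $\phi\colon U\to V(H)$ such that $\pi\cup\phi$ is winning. The group $\Gamma_U$ acts regularly on $\Omega_U$ by composition, and every element of $\Omega_U$ extends to any larger such union.

A \emph{value} of a link $x$ is an orbit of $\ker x$ on $\Omega_{O_x}$. There are $|\Gamma_x|$ values. For $x\in L(C)$ and $\phi\in\Omega_C$, extend $\phi$ to an element of $\Omega_{C\cup O_x}$, and let $\phi[x]$ be the orbit of its restriction to $O_x$. An element of $\Gamma_{C\cup O_x}$ lies in $\ker x$ on $C$ if and only if it does on $O_x$. Hence $\phi[x]$ is well defined, and $\phi[x]=\phi'[x]$ holds if and only if $\phi^{-1}\phi'\in\ker x$.

\begin{lemma}\label{lem:glue}
Let $C\ne C'$, $\phi\in\Omega_C$ and $\phi'\in\Omega_{C'}$. If $\phi[x]=\phi'[x]$ for all $x\in L(C)\cap L(C')$, then $\phi\cup\phi'$ is a local isomorphism.
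\end{lemma}

\begin{proof}
Extend $\phi$ to $\psi\in\Omega_{C\cup C'}$, and write $\phi'=\psi|_{C'}\circ h$ with $h\in\Gamma_{C'}$. For a common link $x$, extending $\psi$ to $O_x$ shows that $\psi|_{C'}[x]=\phi[x]=\phi'[x]$. So $h\in\ker x$.

The adjacency operator $A\colon\mathbb C^{C'}\to\mathbb C^C$ commutes with $\Gamma_{C\cup C'}$. By Schur's lemma, it vanishes on all isotypic components except those of the common links and of the trivial character. On these, $h$ acts trivially. Hence $Ah=A$, that is, $v$ and $hv$ have the same neighbours in $C$ for all $v\in C'$. Since $\psi$ is a local isomorphism, so is $\phi\cup\phi'$.
\end{proof}

\begin{lemma}\label{lem:small}
If the small classes have measure at least $1/2$, then $\mcs(G,H)>kK$.
\end{lemma}

\begin{proof}
The good classes have measure at least $2/5$. Give each heavy link $x$ an independent uniformly random value $z_x$. A good class $C$ is \emph{consistent} if some $\phi_C\in\Omega_C$ satisfies $\phi_C[x]=z_x$ for all $x\in L^*(C)$. By Lemma~\ref{lem:few} and \eqref{eq:par}, this has probability $P_C\ge2^{-\tau\log Q}\ge2^{-r/8}$.

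Then \emph{select} each consistent class independently with probability $kK^2\mu(C)/P_C$, which is at most $1$ by \eqref{eq:atom}. The expected number of selected classes is at least $\frac25kK^2$.

Two distinct good classes \emph{clash} if they have a common link that is not heavy. Fix $C$, and let $C'$ range over the classes that clash with it. By \eqref{eq:count} and the definition of heavy links, $\sum_{C'}\mu(C')\le K^{-20}/k$. Let $\rho(C')=\rk_{C'}(L(C)\cap L(C'))\ge1$. From \eqref{eq:stable} and \eqref{eq:gain} with $Y=C$, and from $2\tau\le\sigma$, we get
\[
\sum_{C'}\mu(C')2^{2\tau\rho(C')}\le4\gamma Q=32rK^{10}/k.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cs}
\sum_{C'}\mu(C')2^{\tau\rho(C')}\le K^{-4}/k.
\end{equation}

Once the values of their common heavy links are fixed, $C$ and $C'$ are consistent independently of each other. By Lemma~\ref{lem:few} there are at most $2^{\tau\rho(C')}$ equally likely ways of fixing these values. So each way makes $C'$ consistent with conditional probability at most $2^{\tau\rho(C')}P_{C'}$. Both classes are therefore selected with probability at most $(kK^2)^2\mu(C)\mu(C')2^{\tau\rho(C')}$.

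By \eqref{eq:cs}, the expected number of clashing pairs of selected classes is at most $k$. Delete one class from each such pair. For some outcome, at least $\frac25kK^2-k>kK$ classes remain. By Lemma~\ref{lem:glue}, the union of their maps $\phi_C$ is a local isomorphism.
\end{proof}

\begin{theorem}\label{thm:converse}
For every $\epsilon>0$ there is a $c>0$ such that the following holds. Let $G,H$ be $n$-vertex graphs, let $n^\epsilon\le k\le n/4$, and let $r=\log(n/k)$. Suppose that $\Piso(G,H)$ has no degree-$k$ polynomial calculus refutation over some field of characteristic $0$, or merely that Duplicator wins the bijective $k$-pebble game on $G,H$. Then
\[
\mcs(G,H)\ge c\,k\cdot2^{c\sqrt{r\log r}}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:game}, the empty position is winning. If $r$ is sufficiently large, Lemmas~\ref{lem:large} and~\ref{lem:small} give $\mcs(G,H)>k2^\lambda$, and $\lambda=\Omega(\sqrt{\epsilon r\log r})$. For the remaining, bounded values of $r$, (W2) gives $\mcs(G,H)\ge k$, which suffices if $c$ is small enough.
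\end{proof}

A PC refutation over $\mathbb R$ is also a Positivstellensatz calculus refutation. So for $k\ge n^\epsilon$, property (3) of Theorem~\ref{thm:main} on its own already forces the bound in (1), up to constants, and so does property (2).

\section{Concluding Remarks}

Algebraic isomorphism tests of degree $k$ can fail on graphs whose common induced subgraphs exceed the trivial threshold $k$ only by a factor of $2^{O(\sqrt{r\log r})}$, where $r=\log(n/k)$. For polynomial degrees, this factor is the right one for the polynomial calculus in characteristic $0$, the Positivstellensatz calculus and the bijective pebble game.

Theorem~\ref{thm:main} holds for all degrees and all fields, but our converse has two restrictions. It needs $k\ge n^{\Omega(1)}$, because the proof individualises whole sets $B_j(x)$. It also says nothing about graphs that are hard only in positive characteristic, where Lemma~\ref{lem:game} is not available. We do not know whether even smaller common subgraphs are possible in these two cases, and we have not determined the constant in the exponent.

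\end{document}
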